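\documentclass{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main-thm}}
\newtheorem*{thmG}{Theorem \ref{group-thm}}
\newtheorem*{thmF}{Theorem \ref{farley-thm}}
\newtheorem*{thmB}{Theorem \ref{nonA-thm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title[Property A and the growth of dimension]{Property A and the growth of dimension in CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Property A; exact groups; CAT(0) cube complexes; Thompson's group}
\subjclass[2020]{20F65; 20F69; 51F30}

\begin{document}

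\begin{abstract}
We prove that a subset of a CAT(0) cube complex has property A if the dimension of the cubes grows sublinearly with the distance from the subset. A group with such an orbit is exact if and only if its vertex stabilisers are exact. The proof cuts the complex along a sparse random set of hyperplanes. We show that for Thompson's group $F$, where the growth is linear, no such cut exists. We also construct a subset of a locally finite CAT(0) cube complex for which the growth is at most exponential and property A fails.
\end{abstract}

\maketitle

\section*{Introduction}

The large-scale geometry of a CAT(0) cube complex depends heavily on its dimension. A finite-dimensional complex has property A \cite{BCGNW}, and by a theorem of Wright \cite{W} it has finite asymptotic dimension. A countable group acting on one is exact as soon as the vertex stabilisers are \cite{GN}. In infinite dimensions all of this can fail: Osajda \cite{Os} constructed non-exact groups which act properly on CAT(0) cube complexes.

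Between these extremes lie the actions in which large cubes occur, but only far from a given orbit. For a non-empty set $Y$ of vertices in a CAT(0) cube complex, put
$$D_Y(r)=\sup\{\dim C : C \text{ a cube with a vertex within distance $r$ of } Y\}.$$
The main example is Thompson's group $F$, which is an orbit with $D_Y(r)=r+1$ in the complex of Farley \cite{F}. Wright drew attention to the polynomial growth of dimension in this example, and offered his theorem as a first step towards the exactness of $F$; see also \cite{DS}. Two other routes to exactness have recently been closed, since $F$ is neither amenable \cite{OAI,KL} nor weakly amenable \cite{Fu}.

In this paper we ask what a bound on $D_Y$ implies. Our first two results extend the theorems of \cite{BCGNW} and \cite{GN} to complexes of infinite dimension. Local finiteness is not assumed.

\begin{thmA}
Let $Y$ be a set of vertices in a CAT(0) cube complex. If $\liminf_{r\to\infty}D_Y(r)/r=0$ then $Y$ has sparse cuts, and hence has property A.
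\end{thmA}

\begin{thmG}
Let a countable group $G$ act on a CAT(0) cube complex, and suppose that $\liminf_{r\to\infty}D_Y(r)/r=0$ for a vertex orbit $Y$. Then $G$ is exact if and only if every vertex stabiliser is exact.
\end{thmG}

A \emph{sparse cut} is a random set of hyperplanes which contains any given hyperplane with small probability, and which is likely to block all long geodesics running from a given point of $Y$ towards the basepoint (Definition \ref{sparse}). This is a relaxation of what one obtains by iterating the controlled colourings of \cite{W}. The conclusion of Theorem \ref{main-thm} cannot be improved to finite asymptotic dimension, however slowly $D_Y$ tends to infinity (Example \ref{slow}).

For sparse cuts the hypothesis of sublinear growth is sharp, and Thompson's group is itself the counterexample.

\begin{thmF}
The orbit $F$ in Farley's complex does not have sparse cuts. More precisely, let $S$ be a random set of hyperplanes containing each hyperplane with probability at most $1/5000$. Then for every $l$ there is $y\in F$ such that, with probability at least $1/50$, some geodesic from $y$ to the identity avoids $S$ in its first $l$ steps.
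\end{thmF}

No independence or equivariance is assumed of $S$. Thus no way of choosing the hyperplanes, however ingenious, will prove that $F$ is exact by this method. Our last result shows that some restriction on the rate of growth is needed for property A itself.

\begin{thmB}
There is a locally finite CAT(0) cube complex with a coarsely connected set of vertices $Y$ such that
\begin{enumerate}
\item every vertex within distance $r$ of $Y$ has degree at most $(r+3)2^r+2$;
\item $Y$ does not have property A.
\end{enumerate}
\end{thmB}

The first subsets of cube complexes with bounded geometry and without property A were found by Arzhantseva, Guentner and \v Spakula \cite{AGS}. There the walls of each finite piece all cross, so that $D_Y(0)$ is already infinite. What is new here is the control on the ambient complex.

We do not decide whether $F$ is exact. Nor do we decide whether polynomial growth of $D_Y$, or even linear growth, implies property A by some other method.

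\medskip

The proof of Theorem \ref{main-thm} is given in section \ref{sec:cuts}. We select hyperplanes independently and walk towards the basepoint without crossing them. The selected hyperplanes that we run into span a cube, so a long walk would produce a large cube close to $Y$. In section \ref{sec:farley} we prove Theorem \ref{farley-thm}. Ramsey's theorem makes disjoint subtrees behave independently, and we then test the cut on trees which are built on many scales at once. In section \ref{sec:lamps} we construct graphs of large girth whose walls are subcubes of a discrete cube, and deduce Theorem \ref{nonA-thm}.

\section{Preliminaries}
\label{prelim}

For background on CAT(0) cube complexes see \cite{CN,R,S}. We identify a complex $X$ with its vertex set, equipped with the edge-path metric $d$. An edge path is a geodesic if and only if it crosses no hyperplane twice.

A point $\zeta$ of the \emph{Roller compactification} $\overline X$ is a choice of a halfspace $h_\zeta$ for each hyperplane $h$, such that any two of the chosen halfspaces meet. A vertex chooses the halfspaces containing it. For $x\in X$ and $\zeta\in\overline X$ let
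$$H(x,\zeta)=\{h : x\notin h_\zeta\},$$
ordered by $k\leq h$ if $k_\zeta\supseteq h_\zeta$. We use the following standard facts. Every element of $H(x,\zeta)$ lies above a minimal one. The minimal elements are those adjacent to $x$. They cross pairwise, so any finite set of them is dual to a cube at $x$. Crossing one of them deletes it from $H(x,\zeta)$.

Let $S$ be a set of hyperplanes. The \emph{cell} of $x$ is the set of vertices which are not separated from $x$ by a member of $S$. An edge path runs \emph{towards} $\zeta$ if it crosses each of its hyperplanes $h$ into $h_\zeta$. Write $\ell_S(x,\zeta)$ for the supremum of the lengths of the paths from $x$ towards $\zeta$ which cross no member of $S$. Call a vertex $z$ \emph{stuck} if every minimal element of $H(z,\zeta)$ belongs to $S$.

\begin{lemma}
\label{stuck}
A cell contains at most one stuck vertex. If the cell of $x$ contains a stuck vertex $z$ then $\ell_S(x,\zeta)\leq d(x,z)$. Conversely, if $\ell_S(x,\zeta)\leq l$ then the cell of $x$ contains a stuck vertex within distance $l$ of $x$.
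\end{lemma}

\begin{proof}
Let $z$ be stuck, and let $h$ separate two vertices of its cell. We claim that $z\in h_\zeta$. If not, take a minimal $k\leq h$ in $H(z,\zeta)$. The cell meets $h_\zeta\subseteq k_\zeta$, so $k$ separates $z$ from a vertex of its cell. This is impossible because $k\in S$.

By the claim, no hyperplane can separate two stuck vertices of one cell. It also follows that each hyperplane crossed by a path from $x$ towards $\zeta$ inside the cell separates $x$ from $z$. For the converse, a path of maximal length ends at a stuck vertex.
\end{proof}

A metric space $Y$ has \emph{property A} if for all $R,\delta>0$ there are $L>0$ and finitely supported probability measures $\xi_y$ on $Y$, for $y\in Y$, such that $\xi_y$ is supported in the ball of radius $L$ about $y$, and $\|\xi_y-\xi_{y'}\|_1\leq\delta$ whenever $d(y,y')\leq R$. For spaces of bounded geometry this agrees with Yu's definition, and for countable groups it is equivalent to exactness \cite{HR,Oz1}.

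We will need the following criterion of Ozawa. It is \cite[Proposition 11]{Oz2}, applied with the Stone--\v Cech compactification of $G$, on which every exact subgroup acts amenably.

\begin{prop}
\label{ozawa}
Let a countable group $G$ act by homeomorphisms on a compact Hausdorff space $Z$, and act on a countable set $K$ with exact stabilisers. Suppose that for every finite $E\subseteq G$ and every $\delta>0$ there is a Borel map $\zeta\mapsto\mu_\zeta$ from $Z$ to the probability measures on $K$, with $\|g\mu_\zeta-\mu_{g\zeta}\|_1\leq\delta$ for all $g\in E$ and $\zeta\in Z$. Then $G$ is exact.
\end{prop}

\section{Random cuts}
\label{sec:cuts}

Fix a base vertex $x_0$ of $X$.

\begin{defn}
\label{sparse}
A set $Y\subseteq X$ has \emph{sparse cuts} if for every $\eps>0$ there are an integer $l$ and a random set $S$ of hyperplanes such that
\begin{enumerate}
\item $\PP(h\in S)\leq\eps$ for every hyperplane $h$;
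\item $\PP(\ell_S(y,x_0)>l)\leq\eps$ for every $y\in Y$.
\end{enumerate}
\end{defn}

In this notation, a 2-colouring of the hyperplanes is controlled in the sense of \cite{W} if $\ell_S(\cdot,x_0)$ is bounded for both colour classes $S$. Given a finite-dimensional complex, choose one class of a controlled colouring at random, pass to the quotient complex which it defines, and repeat. After $k$ steps each hyperplane survives with probability $2^{-k}$, and $\ell_S(\cdot,x_0)$ is still bounded. So Wright's colouring theorem provides sparse cuts in finite dimensions. Here we choose the hyperplanes independently instead.

\begin{prop}
\label{walk}
Let $S$ contain each hyperplane independently with probability $\eps$. Suppose that $n\geq 4/\eps^2$ and $D_Y(n)\leq\eps n/2$. Then
$$\PP(\ell_S(y,\zeta)>n)\leq\eps\qquad\text{for all } y\in Y,\ \zeta\in\overline X.$$
\end{prop}

\begin{proof}
Start at $y$ and repeat the following step. At the current vertex $z$, choose a minimal element $h$ of $H(z,\zeta)$ which has not yet been tested, and test whether $h\in S$. If $h\notin S$, cross it. If $h\in S$, remain at $z$. If there is no untested minimal element, stop.

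If we stop after fewer than $n$ tests, then we are at a stuck vertex in the cell of $y$, at distance less than $n$ from $y$. By Lemma \ref{stuck} we then have $\ell_S(y,\zeta)<n$.

Suppose instead that we make $n$ tests, and that $B$ of them find a member of $S$. These $B$ hyperplanes have not been crossed, and a minimal element remains minimal when other elements are deleted. They are therefore all minimal in $H(z,\zeta)$, where $z$ is the vertex reached after the $n$th test. So they are dual to a cube at $z$. As $d(y,z)\leq n$, it follows that
$$B\leq D_Y(n)\leq\eps n/2.$$
No hyperplane is tested twice, so the outcomes are independent trials with success probability $\eps$. If the process stops early, complete them with dummy trials. By Chebyshev's inequality, the probability of at most $\eps n/2$ successes in $n$ trials is at most $4/(\eps n)\leq\eps$.
\end{proof}

For a random set $S$ and an integer $l$, let $\mu_{y,\zeta}$ be the law of the following random vertex: the stuck vertex in the cell of $y$ if $\ell_S(y,\zeta)\leq l$, and $y$ otherwise. It is supported within distance $l$ of $y$.

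\begin{lemma}
\label{variation}
Suppose that each hyperplane lies in $S$ with probability at most $\eps$, and that each of $\ell_S(y,\zeta)$ and $\ell_S(y',\zeta)$ exceeds $l$ with probability at most $\eps$. Then
$$\|\mu_{y,\zeta}-\mu_{y',\zeta}\|_1\leq 2\eps\,(d(y,y')+2).$$
\end{lemma}

\begin{proof}
The vertices $y,y'$ lie in different cells with probability at most $\eps\, d(y,y')$. If they lie in the same cell and both lengths are at most $l$, then the two random vertices coincide, by Lemma \ref{stuck}.
\end{proof}

\begin{thm}
\label{main-thm}
Let $Y$ be a set of vertices in a CAT(0) cube complex. If $\liminf_{r\to\infty}D_Y(r)/r=0$ then $Y$ has sparse cuts, and hence has property A.
\end{thm}

\begin{proof}
For every $\eps\in(0,1)$ there is an $n$ as in Proposition \ref{walk}, so $Y$ has sparse cuts.

Now let $S$ and $l$ be as in Definition \ref{sparse}. Choose a map $p$ from the $l$-neighbourhood of $Y$ to $Y$ which moves points by at most $l$, and put $\xi_y=p_*\mu_{y,x_0}$. This measure is finitely supported, because the interval between $y$ and $x_0$ is finite. Its support lies within distance $2l$ of $y$. By Lemma \ref{variation}, $\|\xi_y-\xi_{y'}\|_1\leq 2\eps(R+2)$ when $d(y,y')\leq R$. As $\eps$ is arbitrary, $Y$ has property A.
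\end{proof}

The independent choice of $S$ does not depend on the basepoint, and its law is invariant under all automorphisms. This allows us to treat actions which are not proper.

\begin{thm}
\label{group-thm}
Let a countable group $G$ act on a CAT(0) cube complex, and suppose that $\liminf_{r\to\infty}D_Y(r)/r=0$ for a vertex orbit $Y$. Then $G$ is exact if and only if every vertex stabiliser is exact.
\end{thm}

\begin{proof}
Subgroups of exact groups are exact. For the converse, replace the complex by the convex hull $X$ of $Y$. This does not increase $D_Y$, and $X$ has countably many vertices and hyperplanes.

Fix $o\in Y$. Take $S$ and $l=n$ as in Proposition \ref{walk}, and put $\mu_\zeta=\mu_{o,\zeta}$ for $\zeta\in\overline X$. The random vertex defining $\mu_\zeta$ is a Borel function of the pair $(S,\zeta)$, so $\zeta\mapsto\mu_\zeta$ is Borel. Since the law of $S$ is invariant, $g\mu_\zeta=\mu_{go,g\zeta}$. Lemma \ref{variation} gives
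$$\|g\mu_\zeta-\mu_{g\zeta}\|_1\leq 2\eps\,(d(o,go)+2)$$
for all $\zeta$. Now apply Proposition \ref{ozawa} with $Z=\overline X$ and $K=X$.
\end{proof}

We end the section by showing that Wright's theorem has no extension of this kind. The complexes are a variant of the lamplighter complexes of Genevois \cite{Ge}.

\begin{ex}
\label{slow}
Let $f$ be an unbounded non-decreasing function. We construct $Y$ of infinite asymptotic dimension with $D_Y(r)\leq\max\{9,f(r)\}$.

Let $T$ be a finite tree of valence at most $3$, whose set of leaves $P$ has $n\geq3$ elements. The vertices of $X_T$ are the pairs $(U,\phi)$, with $U$ a non-empty subtree of $T$ and $\phi\in\Z^P$. There are two kinds of move, and each has an \emph{anchor}. One may add a vertex $u$ to $U$ or remove a leaf $u$ from $U$; the anchor is the neighbour of $u$ in $U$. One may also change $\phi(p)$ by $\pm1$ for $p\in P\cap U$; the anchor is $p$. Two moves are compatible if they alter different coordinates and neither removes the anchor of the other. Pairwise compatible moves can be performed independently, and we fill in the cube which they span. All links are then flag.

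To see that $X_T$ is simply connected, take an edge loop, and consider a maximal stretch on which $|U|$ takes its least value. Additions are compatible with each other and with all changes of $\phi$. So unless $U=T$, this stretch can be pushed across squares to larger values of $|U|$. Eventually $U=T$ throughout, and the loop lies in a copy of the standard cubing of $\mathbb{R}^n$. Thus $X_T$ is CAT(0).

Let $Y_T$ be the set of vertices with $|U|=1$. It is quasi-isometric to $\Z^n$. A cube at $(U,\phi)$ has dimension at most the sum of the number of neighbours of $U$, the number of leaves of $U$, and $|P\cap U|$. This sum is at most $3n$, and it is at most $9$ if $U$ contains at most one branch point of $T$. Choose $r_n$ with $f(r_n)\geq3n$, and choose $T=T_n$ with its branch points more than $r_n$ apart. Within distance $r$ of $Y_T$ we have $|U|\leq r+1$, so $D_{Y_T}(r)\leq\max\{9,f(r)\}$. Finally attach each $X_{T_n}$, at a point of $Y_{T_n}$, to the $n$th vertex of a ray. Let $Y$ be the union of the ray and the sets $Y_{T_n}$.
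\end{ex}

\section{Thompson's group}
\label{sec:farley}

We begin by recalling Farley's complex. A \emph{piece} is an increasing piecewise linear embedding $p\colon[0,1]\to[0,1]$ with finitely many breakpoints, all dyadic, with slopes powers of $2$, and with $p(0)$ dyadic. Its \emph{halves} are the pieces $t\mapsto p(t/2)$ and $t\mapsto p((t+1)/2)$. If $p(1)=q(0)$ then $p,q$ are the halves of a unique piece, which we denote by $p*q$.

A vertex of the complex is a finite sequence of pieces whose images tile $[0,1]$ from left to right. An edge splits one piece into its halves, and splittings of distinct pieces of a vertex span a cube. The result is a CAT(0) cube complex \cite{F}. The vertices with a single piece are the elements of $F$. They form an orbit $Y$, and we take the identity as the basepoint $x_0$. A vertex with $k$ pieces is at distance $k-1$ from $Y$, and the largest cube containing it has dimension $k$. Hence $D_Y(r)=r+1$.

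Label each edge by the piece which it splits. Opposite edges of a square have the same label, so each hyperplane has a label. In particular a path whose labels are distinct is a geodesic.

For $a\geq0$ let $J_a$ and $K_a$ be the affine pieces with images $[1-2^{-a},1-2^{-a-1}]$ and $[1-2^{-a},1]$. Thus $K_0=x_0$ and $K_a=J_a*K_{a+1}$. A \emph{word} on $[a,b)$ is a bracketing of $J_a*\dots*J_{b-1}$. It is \emph{composite} if $b-a\geq2$. For a composite word $w$ on $[a,b)$, let $h(w)$ be the hyperplane dual to the splitting of $w$ at the vertex $(J_0,\dots,J_{a-1},w,K_b)$. The splitting of $w$ at any vertex consisting of words followed by some $K_c$ is dual to this same hyperplane. Indeed, we may split the other words completely and then absorb the letters after $w$ into $K_c$, crossing a square at each step.

Given a set $S$ of hyperplanes, the \emph{free height} of a word $w$ is the greatest length $l$ of a chain $w=w_1,w_2,\dots,w_l$ of composite subwords, each a half of the one before, with $h(w_i)\notin S$ for all $i$. It is $0$ if there is no such chain.

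\begin{lemma}
\label{height}
Let $w$ be a composite word on $[a,b)$ with $a\geq1$. There are an element $y\in F$ and two hyperplanes, depending only on $w$, such that $\ell_S(y,x_0)$ exceeds the free height of $w$ whenever neither hyperplane lies in $S$.
\end{lemma}

\begin{proof}
Choose a word $w'$ on $[0,a)$, and put $W=w'*w$ and $y=W*K_b$. Given a chain $w_1,\dots,w_l$ as above, start at $y$ and split $y,W,w_1,\dots,w_l$ in turn. Then split the remaining composite subwords of $W$. Finally merge pieces to form $K_{b-1},\dots,K_0$. Distinct subwords have distinct images, none of which contains $1$, and $y\neq K_0$ because $W$ is composite. So the labels of this path are distinct, and it is a geodesic from $y$ to $x_0$. The two hyperplanes are those which it crosses first.
\end{proof}

For the rest of the section $S$ is a random set containing each hyperplane with probability at most $\eps=1/5000$. Trees will be finite, rooted, ordered and binary.

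For all $a<b$ fix a word $c(a,b)$ on $[a,b)$. Let $t$ be a tree with $n\geq2$ leaves, and let $\mathbf a=(a_0<\dots<a_n)$ be positive integers. Bracketing $c(a_0,a_1)*\dots*c(a_{n-1},a_n)$ according to $t$ gives a word $t[\mathbf a]$. Let $\chi(t,\mathbf a)$ be $1$ if $h(t[\mathbf a])\in S$, and $0$ otherwise. We first replace the random array $\chi$ by a more symmetric one.

\begin{lemma}
\label{ramsey}
There is a $\{0,1\}$-valued random array $\chi'$, with the same index set, such that
\begin{enumerate}
\item its law is unchanged when a strictly increasing map of the positive integers is applied to the entries of all the tuples $\mathbf a$;
\item its law is a weak limit of laws obtained from that of $\chi$ by such maps.
\end{enumerate}
In particular $\PP(\chi'(t,\mathbf a)=1)\leq\eps$ for all $t$ and $\mathbf a$.
\end{lemma}

\begin{proof}
Given a set $A$ of $k$ positive integers, only finitely many pairs $(t,\mathbf a)$ have all entries in $A$. After identifying $A$ with $\{1,\dots,k\}$, their joint law is a point of a simplex which depends only on $k$. By Ramsey's theorem, for each $N$ there is an infinite set $A_N$ such that, for every $k\leq N$, the laws given by any two $k$-element subsets of $A_N$ are within $1/N$ of each other. Re-index $\chi$ by the increasing enumeration of $A_N$, and take a weak limit point as $N\to\infty$.
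\end{proof}

Regard $\chi'$ as the coordinate process on the space of arrays. Let $\sigma$ be the shift which adds $1$ to all entries. It preserves the measure. Let $\I$ be the $\sigma$-algebra of shift-invariant events. The next lemma is the usual proof of the theorem of de Finetti and Ryll-Nardzewski \cite{RN}. A similar decorrelation of disjoint subtrees underlies the proof that $F$ is not amenable \cite{OAI}.

\begin{lemma}
\label{independence}
Bounded functions of $\chi'$ which depend on the entries in pairwise disjoint finite intervals of integers are conditionally independent given $\I$. Shifting such a function does not change its conditional expectation.
\end{lemma}

\begin{proof}
The second statement holds because $\sigma$ preserves the measure. For the first, let $f$ depend on entries at most $m$, let $g$ depend on entries greater than $m$, and let $u$ be bounded and shift-invariant. Since $u=u\circ\sigma^m$, the function $u$ also depends only on entries greater than $m$. Apply the increasing map which fixes $1,\dots,m$ and adds $n$ to all larger integers. This gives $\E(fgu)=\E(f\,(g\circ\sigma^n)\,u)$. Averaging over $n$ and using the mean ergodic theorem, we obtain $\E(fgu)=\E(f\,\E(g\mid\I)\,u)$. Hence $\E(fg\mid\I)=\E(f\mid\I)\,\E(g\mid\I)$, and the lemma follows by induction on the number of functions.
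\end{proof}

We now introduce the trees on which $S$ will be tested. The use of many scales is borrowed from the theory of depth-robust graphs \cite{EGS,Sc}.

\begin{defn}
A \emph{random successor} of a string $s\in\{0,1\}^m$ is obtained as follows. Choose $i\in\{1,\dots,m\}$ uniformly. If $s_i=0$ there is no successor. If $s_i=1$, keep the first $i-1$ digits, change the $i$th digit to $0$, and choose the later digits uniformly and independently.

Given a function $\phi$ on $\{0,1\}^m$, call $s$ \emph{$\phi$-good} if, with probability at least $1/10$, its random successor $s'$ exists and satisfies $\phi(s')\geq\phi(s)$.
\end{defn}

A successor of $s$ is lexicographically smaller than $s$. Nevertheless, a function with few values cannot usually decrease.

\begin{lemma}
\label{scales}
If $m\geq100(l+1)$, then for every $\phi\colon\{0,1\}^m\to\{0,\dots,l\}$ at least a tenth of all strings are $\phi$-good.
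\end{lemma}

\begin{proof}
For a string $v$ of length at most $m$, let $\nu_v\in\mathbb{R}^{l+1}$ be the distribution of $\phi$ on the strings beginning with $v$. Along the prefixes of a uniformly random $s$, these vectors form a martingale in the Euclidean unit ball. The increment following a prefix $v$ has norm $\frac12\|\nu_{v1}-\nu_{v0}\|_2$, and the expected squared norms of the increments sum to at most $1$. So if $i$ is uniform and $v$ is the prefix of $s$ of length $i-1$, then
$$\E\,\tfrac12\|\nu_{v1}-\nu_{v0}\|_1\leq\sqrt{(l+1)/m}\leq\tfrac1{10}.$$
Given $i$ and $v$, we have $s_i=1$ with probability $\frac12$. In that case $\phi(s)$ and $\phi(s')$ are independent, with laws $\nu_{v1}$ and $\nu_{v0}$. So $\phi(s')\geq\phi(s)$ with probability at least $\frac12-\frac12\|\nu_{v1}-\nu_{v0}\|_1$. Altogether, $s'$ exists and satisfies $\phi(s')\geq\phi(s)$ with probability at least $\frac12(\frac12-\frac1{10})=\frac15$. The strings which are not good contribute at most $\frac1{10}$ to this probability.
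\end{proof}

Define random trees $t_s$ by induction on the lexicographic order. Take $30$ independent random successors of $s$. For each successor $s'$ take an independent copy of $t_{s'}$, and take a single leaf when there is no successor. Call these $30$ trees the \emph{branches}. Place a single leaf between each pair of consecutive branches, and join the resulting $59$ trees by a fixed bracketing. This gives $t_s$. The $58$ new internal vertices form its \emph{crown}. All these choices are made independently of $\chi'$.

\begin{thm}
\label{farley-thm}
The orbit $F$ in Farley's complex does not have sparse cuts. More precisely, let $S$ be a random set of hyperplanes containing each hyperplane with probability at most $1/5000$. Then for every $l$ there is $y\in F$ such that, with probability at least $1/50$, some geodesic from $y$ to the identity avoids $S$ in its first $l$ steps.
\end{thm}

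\begin{proof}
Fix $l\geq1$ and put $m=100(l+1)$. Place a tree $t$ with $n$ leaves on the tuple $(1,\dots,n+1)$. Each internal vertex then determines a subtree and a tuple of consecutive integers. Call the vertex \emph{marked} if $\chi'$ takes the value $1$ on this pair. Let $\eta(t)$ be the greatest number of vertices on a path which descends from the root through unmarked internal vertices.

If no vertex of the crown of $t_s$ is marked, then $\eta(t_s)$ is greater than the value of $\eta$ on each branch. The separating leaves ensure that the branches occupy disjoint intervals of integers. Write $\PP_\I$ for probability conditional on $\I$, including the average over the random trees. Given the shapes of the branches, Lemma \ref{independence} shows that their values of $\eta$ are conditionally independent, and that the conditional law of each depends only on its own shape. The shapes are independent and identically distributed. So under $\PP_\I$ these $30$ values are independent and identically distributed.

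Let $q_s$ be the $\PP_\I$-probability that some vertex of the crown of $t_s$ is marked, so that $\E q_s\leq58\eps$. Let $\phi(s)$ be the largest $j\in\{0,\dots,l\}$ with $\PP_\I(\eta(t_s)\geq j)\geq\frac12$. Both $q$ and $\phi$ are $\I$-measurable.

Suppose that $s$ is $\phi$-good and that $\phi(s)<l$. Each branch has $\eta\geq\phi(s)$ with $\PP_\I$-probability at least $\frac1{10}\cdot\frac12$. Therefore
$$\tfrac12>\PP_\I\bigl(\eta(t_s)\geq\phi(s)+1\bigr)\geq1-\bigl(\tfrac{19}{20}\bigr)^{30}-q_s>\tfrac34-q_s,$$
and $q_s>\frac14$. It follows that every good $s$ satisfies
$$2\,\PP_\I(\eta(t_s)\geq l)+4q_s\geq1.$$
Average over $s$, using Lemma \ref{scales}, and take expectations. We obtain
$$2^{-m}\sum_s\PP(\eta(t_s)\geq l)\geq\tfrac1{20}-116\eps>\tfrac1{40}.$$
So there is a fixed tree $t$ with $\PP(\eta(t)\geq l)>\frac1{40}$.

This event depends on finitely many coordinates of $\chi'$. By Lemma \ref{ramsey}(2) there is a tuple $\mathbf a$ such that the word $t[\mathbf a]$ has free height at least $l$ with probability greater than $\frac1{40}$. Lemma \ref{height} now gives $y\in F$ with
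$$\PP(\ell_S(y,x_0)>l)>\tfrac1{40}-2\eps>\tfrac1{50}.$$
A path towards the vertex $x_0$ extends to a geodesic ending at $x_0$, so this proves the theorem.
\end{proof}

In particular, the hyperplanes of Farley's complex cannot be divided into $5000$ classes $S$ in such a way that $\ell_S(\cdot,x_0)$ is bounded on $F$ for every class. Otherwise a uniformly chosen class would contradict the theorem.

\section{A locally finite complex}
\label{sec:lamps}

In this section we prove Theorem \ref{nonA-thm}. The graphs below are sparse subgraphs of iterated lamplighter graphs. They play the part taken in \cite{AGS} by iterated homology covers.

\begin{defn}
A \emph{lamp graph} $\Gamma$ is given by a finite set $\Lambda$ of \emph{lamps}, each of which has an integer \emph{level} and a \emph{key}. The key $\kappa_e$ of a lamp $e$ assigns $0$ or $1$ to every lamp of strictly lower level. The vertex set of $\Gamma$ is $V=\{0,1\}^\Lambda$. A lamp $e$ is \emph{live} at $v$ if $v$ extends $\kappa_e$. In that case $v$ is joined, by an \emph{$e$-edge}, to the vertex $v+e$ obtained by changing the coordinate $e$.
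\end{defn}

\begin{prop}
\label{girth}
For every $g\geq1$ there is a lamp graph with maximal degree at most $3$, average degree at least $5/2$, and no cycle of length less than $g$.
\end{prop}

\begin{proof}
Start with no lamps, so that the graph is a single vertex. Suppose that $\Gamma$ has maximal degree at most $3$, has no cycle of length less than $g$, and has average degree less than $5/2$. Then at least a sixth of its vertices have degree at most $2$. Among these choose a maximal set $A$ of vertices at mutual distance at least $g$. A ball of radius $g-1$ has at most $3^g$ vertices, so $|A|\geq3^{-g}|V|/6$.

Add a new top level, with one lamp of key $a$ for each $a\in A$. The new graph consists of $2^{|A|}$ copies of $\Gamma$, together with exactly one new edge at each copy of each point of $A$. Its maximal degree is at most $3$, and the average degree has increased by at least $3^{-g}/6$.

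A cycle which uses no new edge lies in a copy of $\Gamma$. Any other cycle uses at least two new edges. Between two consecutive new edges it joins two distinct points of $A$ inside a copy of $\Gamma$, so its length is at least $g$. We may therefore repeat the construction until the average degree reaches $5/2$.
\end{proof}

For a lamp $e$ and a vertex $v$, let $K_e(v)$ be the component of $v$ in the graph obtained by deleting all $e$-edges. The coordinate $e$ is constant on $K_e(v)$. By a \emph{subcube} we mean a subset of $V$ defined by fixing some of the coordinates.

\begin{lemma}
\label{subcube}
A lamp graph is connected, and each $K_e(v)$ is a subcube.
\end{lemma}

\begin{proof}
Suppose that a path leads from $w$ to a vertex where the lamp $f$ is live. Omit all steps whose level is at least that of $f$. Whether a lamp is live depends only on lower levels, so what remains is again a path from $w$ to a vertex where $f$ is live. Follow it, change $f$, and then undo its steps in reverse order. This is a path from $w$ to $w+f$. It uses only $f$ and lamps used by the original path.

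Induction on the level of $f$ now shows that $w$ is connected to $w+f$ for all $w$ and $f$. So the graph is connected. The same observation shows that if $f\neq e$ and $K_e(v)$ contains an $f$-edge, then $K_e(v)$ is invariant under $w\mapsto w+f$. Every other coordinate is constant on $K_e(v)$.
\end{proof}

Take as \emph{walls} the partitions of $V$ into a set $K_e(v)$ and its complement. The edges which cross such a wall form a non-empty set of $e$-edges, so different lamps give different walls. Let $X_\Gamma$ be the CAT(0) cube complex dual to this finite space with walls \cite{CN,S}. Its vertices are the choices of one side of each wall such that any two chosen sides meet. Two vertices are adjacent if they differ on a single wall.

Each $v\in V$ chooses the sides containing it. Vertices which differ in the coordinate $e$ are separated by a wall of the lamp $e$, so this embeds $V$ in $X_\Gamma$. The ends $v,w$ of an $e$-edge are separated only by the walls of $K_e(v)$ and $K_e(w)$. They are therefore at distance at most $2$ in $X_\Gamma$.

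\begin{prop}
\label{degree}
Let $\Gamma$ be a lamp graph of maximal degree at most $3$. Then a vertex of $X_\Gamma$ within distance $r$ of $V$ has degree at most $(r+3)2^r$.
\end{prop}

\begin{proof}
Let $d(x,v)\leq r$ with $v\in V$. Let $O$ be the set of lamps $e$ for which $x$ does not choose $K_e(v)$. Then $|O|\leq r$. Let $Q$ be the set of points of $V$ which agree with $v$ outside $O$, so that $|Q|\leq2^r$. Consider a neighbour $x'$ of $x$, and the wall on which they differ.

Suppose first that this is the wall of $K_e(v)$ for some $e\notin O$. We claim that $\kappa_e$ agrees with $v$ outside $O$. If they disagree at $f\notin O$, then $e$ is live nowhere on $K_f(v)$, and so $K_f(v)\subseteq K_e(v)$. But $x'$ chooses both $K_f(v)$ and the complement of $K_e(v)$, which is a contradiction. Hence $e$ is live at some point of $Q$. At most $3$ lamps are live at any point, so there are at most $3\cdot2^r$ such neighbours.

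In the remaining case both $x$ and $x'$ choose $K_f(v)$ for every $f\notin O$. Let the wall be that of $K=K_e(w)$. One of $x,x'$ chooses $K$, so $K$ meets $K_f(v)$ for every $f\notin O$. This forces $e\in O$, since otherwise $K=K_e(v)$ and we are in the first case. It also shows that, for each $f\notin O$, some point of $K$ agrees with $v$ at $f$. Since $K$ is a subcube, some point of $K$ agrees with $v$ at all such $f$ at once. Thus $K=K_e(w')$ with $e\in O$ and $w'\in Q$. There are at most $r2^r$ such neighbours.
\end{proof}

\begin{thm}
\label{nonA-thm}
There is a locally finite CAT(0) cube complex with a coarsely connected set of vertices $Y$ such that
\begin{enumerate}
\item every vertex within distance $r$ of $Y$ has degree at most $(r+3)2^r+2$;
\item $Y$ does not have property A.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma_g=(V_g,E_g)$ be the graph given by Proposition \ref{girth}. Attach $X_{\Gamma_g}$, at a point of $V_g$, to the $g$th vertex of a ray. The result is a locally finite CAT(0) cube complex. Let $Y$ be the union of the sets $V_g$ and the vertices of the ray. Any two points of $Y$ are joined by a chain in $Y$ with steps of length at most $2$. Statement (1) follows from Proposition \ref{degree}.

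Suppose that $Y$ has property A, and take measures $\xi_y$ and a radius $L$ for $R=2$ and $\delta=1/5$. By (1) there is an $N$ such that every ball of radius $L$ centred in $Y$ has at most $N$ vertices. Fix $g>N$.

For $z\in Y$, the function $v\mapsto\xi_v(z)$ on $V_g$ is supported on at most $N$ vertices. These span a forest in $\Gamma_g$. Choose a root in each tree of this forest, and charge each edge to its endpoint further from the root. This gives
$$\sum_{vw\in E_g}\min\{\xi_v(z),\xi_w(z)\}\leq\sum_{v\in V_g}\xi_v(z).$$
Now sum over $z$. The right-hand side becomes $|V_g|$. Each edge $vw$ contributes $1-\frac12\|\xi_v-\xi_w\|_1\geq\frac9{10}$ to the left-hand side. Hence $\frac9{10}|E_g|\leq|V_g|$. This contradicts $|E_g|\geq\frac54|V_g|$.
\end{proof}

\end{document}
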